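\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\fA{\mathfrak A}
\newcommand\fB{\mathfrak B}
\newcommand\fD{\mathfrak D}
\newcommand\fE{\mathfrak E}
\newcommand\fJ{\mathfrak J}
\newcommand\fK{\mathfrak K}
\newcommand\fS{\mathfrak S}
\newcommand\bT{{}^b\kern-2ptT}
\newcommand\bS{{}^b\kern-2ptS}
\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ind{\operatorname{ind}}
\newcommand\lra{\longrightarrow}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[$b$-operators on arbitrary manifolds with corners]
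{$C^*$-algebras of $b$-pseudodifferential operators on arbitrary manifolds
with corners: classification, $K$-theory and the index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the $C^*$-algebras of regularizing $b$-operators on compact
manifolds with corners up to isomorphism. We compute their $K$-theory and the
index map, and decide which elliptic operators have Fredholm perturbations.
No assumption is made on the faces.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a compact connected manifold with corners of dimension $n$. Let
$\fA_M$ and $\fK_M$ be the norm closures of the algebras of
$b$-pseudodifferential operators of order $0$ and $-\infty$, and let
$Q_M=\fA_M/\cK$ be the quotient by the compact operators. Assuming that the
boundary hypersurfaces are embedded, Melrose and Nistor \cite{MN} found a
composition series for $\fA_M$. They showed that the first differential of the
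resulting spectral sequence in $K$-theory is the incidence matrix of the
faces. Here we determine $\fK_M$ up to isomorphism and compute the $K$-groups
of all three algebras, for every $M$.

Much is known when the hypersurfaces are embedded. Monthubert and Nistor
\cite{MoN} proved a topological index theorem and related the index to
invertible perturbations. Carrillo Rouse, Lescure and Vel\'asquez
\cite{CL,CLV} identified $K_*(\fK_M)$ rationally with conormal homology, and
Schick and Vel\'asquez \cite{SV} realized every finite simplicial complex as a
complex of faces. Thiry \cite{Th} has treated families of codimension at most
two. The closest work is that of Nazaikinskii, Savin and Sternin \cite{NSS2}.
They express the $K$-groups and the index through the $K$-homology of a dual
space, provided that the normal bundles of the faces have no monodromy. The
summary of \cite{NSS3}, which is all we have seen of that paper, reports that
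otherwise elliptic operators are classified by a $K$-group of a noncommutative
algebra. We claim no priority for this principle. The calculus for general $M$
is due to Monthubert \cite{Mo}, and the $K$-theory of the indicial algebra of a
face with monodromy was studied in \cite{LM,Kar}.

The faces of $M$, with their incidences and monodromy, form a finite symmetric
$\Delta$-complex $A(M)$, and every such complex occurs. We prove in
Theorem~\ref{T1} that
$$
\fK_M\text{ is Morita equivalent to }\fK_{M'}\iff A(M)\simeq A(M').
$$
The only further isomorphism invariant is whether $M$ has vertices, that is,
faces of dimension zero. The recovery of $A(M)$ from the algebra appears to be
new even for embedded hypersurfaces.

From $A(M)$ we build an explicit algebra $\fD_M$ of matrix valued functions on
the cones dual to the faces. Theorem~\ref{T2} gives a duality isomorphism
$$
KK_*(\fD_M,B)\simeq K_*(\fK_M\otimes B)
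$$
for all separable $B$. Theorem~\ref{T3} computes $K_*(\fK_M)\otimes\CC$ as the
homology of a finite complex, spanned by pairs consisting of a face and an
element of its monodromy group. Theorem~\ref{T4} identifies the analytic index
with a push-forward in $K$-homology, and this determines $K_*(\fA_M)$ and
$K_*(Q_M)$. In the absence of monodromy these three theorems recover results
of \cite{NSS2,CLV}, by a different method.

We then give a necessary and sufficient condition for an elliptic operator to
have a Fredholm perturbation. The index is the only obstruction if $M$ has no
vertices or if the bundles have rank at least $n/2$, and this bound cannot be
lowered to $(n-1)/2$. We end by extending the duality to families of any
codimension.

Our algebras are generated by operators supported in coordinate charts. For
embedded hypersurfaces this gives the algebras of the source-connected groupoid
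used in \cite{MoN,CL}. Standard facts from $KK$-theory are taken from
\cite{Bl}.

\section{Manifolds with corners}

Let $n\ge1$, let $d$ be the largest codimension of a face of $M$, and write
$[k]=\{1,\dots,k\}$. A {\em chart} is a diffeomorphism $\lambda$ of
$[0,1)^k\times O$ onto an open subset of $M$, where $O\subset\R^{n-k}$ is open
and connected. We denote its coordinates by $(x,y)$.

A point of codimension $k$ lies on $k$ local hypersurfaces. Consider the space
of such points, each equipped with a numbering of its local hypersurfaces. Its
connected components will be called {\em labelled faces}. They form a finite
set $A_k$, and we write $|a|=k$ for $a\in A_k$. A chart $\lambda$ determines a
labelled face $a$, its {\em type}.

Let $\theta:[j]\to[k]$ be an injection. Restricting $\lambda$ to the set where
$x_i>0$ for $i\notin\theta[j]$, and renumbering, gives a chart $\lambda\theta$.
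Its type depends only on $a$ and $\theta$ and is denoted $\theta^*a$. We write
$\theta:c\to a$ when $c=\theta^*a$. The orbits of the symmetric group $\fS_k$
on $A_k$ are the faces of codimension $k$. The stabilizer $\Gamma_a$ of $a$ is
the monodromy group of the face. It is trivial if the hypersurfaces are
embedded.

\begin{definition}
A {\em corner complex} $A$ consists of finite sets $A_k$, empty for large $k$
and with $A_0$ a point, and of maps $\theta^*:A_k\to A_j$, for all injections
$\theta:[j]\to[k]$, satisfying $\mathrm{id}^*=\mathrm{id}$ and
$(\theta\iota)^*=\iota^*\theta^*$. The corner complex just constructed is
denoted $A(M)$.
\end{definition}

Up to a shift of the index, these are the finite symmetric $\Delta$-complexes
of \cite{CGP}. The next result extends the realization theorem of \cite{SV}.

\begin{proposition}\label{P1}
Every corner complex $A$ is isomorphic to $A(M)$ for some $M$.
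\end{proposition}

\begin{proof}
Choose $n$ with $A_k=\emptyset$ for $k>n-2$. Take one copy of
$\{v\in S^n: v_1,\dots,v_k\ge0\}$ for each $k$ and each $a\in A_k$. The
labelled faces of this piece are the injections $\theta$ into $[k]$. Hence
$\theta\mapsto\theta^*a$ defines a surjection $\tau$ from the labelled faces of
the disjoint union onto $A$, compatible with the structure maps.

Suppose that two distinct labelled faces, of codimension $j$, have the same
image. Choose disjoint coordinate neighborhoods $[0,\infty)^j\times\R^{n-j}$ of
these two types. Remove the sets $|v|\le\frac12$ and glue the shells
$\frac12<|v|<2$ by $v\mapsto v/|v|^2$. The result is a compact manifold with
corners. No face is disconnected, since all have dimension at least two, and
only labelled faces with the same image are joined. So $\tau$ descends, and the
number of labelled faces has dropped. After finitely many steps $\tau$ is
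bijective. The manifold is then connected, as $A_0$ is a point.
\end{proof}

\section{The norm closure and its model}

Let $\cW$ be the Wiener--Hopf algebra on $\cH=L^2(0,\infty)$. It contains
$\cK$, the symbol $w\mapsto\hat w$ identifies $\cW/\cK$ with $C_0(\R)$, and
$K_*(\cW)=0$. After the substitution $s_i=-\log x_i$, a chart gives an isometry
$$
V_\lambda:\cH^{\otimes k}\otimes L^2(O)\lra L^2(M)
$$
of spaces of half-densities. The compactly supported $b$-operators of order
$-\infty$ in the chart are dense in $\cW^{\otimes k}\otimes\cK(L^2(O))$, and
those of order $0$ are multipliers of this algebra \cite[\S3]{MN}. We let
$\fK_M$ and $\fA_M$ be the $C^*$-algebras on $L^2(M)$ generated by these
operators, for all charts.

We use two elementary facts.

(a) The functions in $C_c^\infty([0,1))$ contain an approximate unit for $\cW$.
If $\chi$ is bounded and vanishes near $x=0$, then $\chi\cW\subset\cK$.

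(b) Let $\lambda,\lambda'$ be charts of codimension $j$. Let $\chi$ be smooth
with compact support in their overlap, and suppose that each $x_i'/x_i$ is
smooth and positive there. Then $V_\lambda^*\chi V_{\lambda'}$ is a multiplier
of $\cW^{\otimes j}\otimes\cK$. Indeed, the kernels $\kappa(x,y,s-s',y')$ with
$\kappa$ smooth and compactly supported are dense, and the change of variables
preserves this form.

Now let $A$ be a corner complex. For $\theta:c\to a$ and
$u\in\cH^{\otimes(|a|-|c|)}$, let
$V_{\theta,u}:\cH^{\otimes|c|}\to\cH^{\otimes|a|}$ place its argument in the
positions $\theta(i)$ and place $u$ in the others. Let $\fB_{ab}$ be the closed
span of the operators
\begin{equation}\label{gen}
V_{\theta,u}\,w\,V_{\theta',u'}^*,\qquad
\theta:c\to a,\quad\theta':c\to b,\quad w\in\cW^{\otimes|c|}.
\end{equation}
The {\em model} $\fB_A$ consists of the operators on
$\cH_A=\bigoplus_{a\in A}\cH^{\otimes|a|}$ with matrix entries in the spaces
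$\fB_{ab}$.

Take $A=A(M)$. A {\em frame of type $c$} is an operator
$\cH^{\otimes|c|}\to L^2(M)\oplus\cH_A$ of one of two forms. It is either
$V_{\theta,u}$ with $\theta:c\to a$, or $V_\lambda(\,\cdot\otimes\phi)$ with
$\lambda$ of type $c$ and $\phi\in L^2(O)$. If $V$ is a frame of type $a$ and
$\theta:c\to a$, then $VV_{\theta,u}$ is a frame of type $c$.

\begin{lemma}\label{L1}
Let $V'$ be a frame of type $b$ and let $w'\in\cW^{\otimes|b|}$.

(i) If $\lambda$ is a chart of type $a$ and $\chi$ is smooth with compact
support in it, then $V_\lambda^*\chi V'w'$ lies in the closure of
$\fB_{ab}\otimes L^2(O)$.

(ii) If $V$ is a frame of type $a$ and $w\in\cW^{\otimes|a|}$, then
$wV^*V'w'\in\fB_{ab}$.
\end{lemma}

\begin{proof}
For (i) we may assume $V'=V_{\lambda'}(\,\cdot\otimes\phi')$. By (a) and a
partition of unity, we may also assume that $\chi$ is supported close to a
point $p$ of the overlap. Let $p$ have codimension $j$ and let $c$ be a
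labelled face through $p$. There are $\theta:c\to a$ and $\theta':c\to b$ such
that (b) applies to $\lambda\theta$, $\lambda'\theta'$ and $\chi$. On the
support of $\chi$, the variables $x'_i$ with $i\notin\theta'[j]$ are bounded
away from $0$. By (a), cutting off in these variables turns $w'\otimes\phi'$
into an element of $\cW^{\otimes j}\otimes\cK$. So (b) gives (i).

For two frames coming from charts, (ii) follows from (i) and (a). For two model
frames $V_{\theta,u}$ and $V_{\theta',u'}$ with the same target, take
elementary tensors. The product then has a factor in $\cW$ at each position
common to the images of $\theta$ and $\theta'$, and a vector or a covector at
their other positions. So it has the form \eqref{gen}. In all other cases the
product is zero.
\end{proof}

\begin{proposition}\label{P2}
The operators $VwV'^*$, where $V$ and $V'$ are frames of the same type $c$ and
$w\in\cW^{\otimes|c|}$, span a dense subspace of a $C^*$-algebra. Those with
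$|c|\le k$ span a dense subspace of an ideal. The corners of this algebra on
$L^2(M)$ and $\cH_A$ are $\fK_M$ and $\fB_A$, and both are full.
\end{proposition}

\begin{proof}
The first two assertions follow from Lemma~\ref{L1}(ii). For fullness, write
$Vw_1w_2V'^*=(Vw_1V''^*)(V''w_2V'^*)$, where $V''$ is an isometric frame of
type $c$ of either form.

It remains to show that
$V_\lambda(\cW^{\otimes k}\otimes\cK)V_{\lambda'}^*\subset\fK_M$ whenever
$\lambda$ and $\lambda'$ have the same type. This inclusion defines an
equivalence relation on the charts of that type. By (b) it holds when one chart
is contained in the other with the same numbering. A labelled face is
connected, so all its charts are equivalent.
\end{proof}

We obtain ideals $\cK=\fK_0\subset\dots\subset\fK_d=\fK_M$, Morita equivalent
to corresponding ideals $\fB_k\subset\fB_A$. Let $\fE_a$ be the corner of the
algebra of Proposition~\ref{P2} that maps $L^2(M)$ to $\cH^{\otimes|a|}$. It is
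a Hilbert $\fK_M$-module with inner product $\xi^*\eta\in\fK_{|a|}$. Its
compact operators form $\fB_{aa}$, and $\cW^{\otimes|a|}$ acts on it
nondegenerately.

By Lemma~\ref{L1}(i), $\fK_M$ is an ideal in $\fA_M$. The local symbol calculus
then gives the usual exact sequence
\begin{equation}\label{symb}
0\lra\fK_M\lra\fA_M\lra C(\bS^*M)\lra0.
\end{equation}

\section{Indicial representations and the classification}

For $a\in A_k$ put $\cH_a=\bigoplus_{\alpha:a\to b}\cH^{\otimes(|b|-k)}$. The
tensor factors are indexed by the complement of the image of $\alpha$. Let
$T=V_{\theta,u}(w_1\otimes\dots\otimes w_{|c|})V_{\theta',u'}^*$ be a generator
of $\fB_A$. For $\xi\in\R^k$ set
$$
\pi_{a,\xi}(T)=\sum_{\beta:a\to c}
\Big(\prod_{i=1}^k\hat w_{\beta(i)}(\xi_i)\Big)T_\beta .
$$
Here $T_\beta$ maps the summand $\theta'\beta$ of $\cH_a$ to the summand
$\theta\beta$, and is obtained from $T$ by deleting the factors $w_{\beta(i)}$.
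For $k=0$ this is the defining representation. We write
$(\iota^*\xi)_i=\xi_{\iota(i)}$.

\begin{lemma}\label{L2}
The formula defines a representation of $\fB_A$. If $\iota:a'\to a$, then
$\|\pi_{a,\xi}(T)\|\le\|\pi_{a',\iota^*\xi}(T)\|$ for all $T$.
\end{lemma}

\begin{proof}
Fix a unit vector $g\in C_c^\infty(0,1)$ and put
$g_{R,l}(s)=R^{-1/2}e^{i\xi_ls}g(s/R-l)$. For different $l$ these unit vectors
have disjoint supports. As $R\to\infty$ they tend weakly to $0$, and
$wg_{R,l}-\hat w(\xi_l)g_{R,l}\to0$ for $w\in\cW$.

Define $J_R:\cH_a\to\cH_{a'}$ by sending the summand $\alpha$ to the summand
$\alpha\iota$, inserting $g_{R,l}$ in position $\alpha(l)$ for each $l$ outside
the image of $\iota$. The properties just listed give
$$
\langle J_Rv,J_Rv'\rangle\to\langle v,v'\rangle,\qquad
\pi_{a',\iota^*\xi}(T)J_Rv-J_R\pi_{a,\xi}(T)v\to0
$$
for each generator $T$. Indeed, on the summand $\alpha$ both terms are
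negligible unless $\alpha$ factors through $\theta'$, since otherwise some
$g_{R,l}$ is paired with $u'$ or the terms vanish. With $|a'|=0$, these
relations show that $\pi_{a,\xi}$ is well defined, contractive and a
$*$-homomorphism. The inequality follows from the general case.
\end{proof}

\begin{proposition}\label{P3}
If $|a|=k$, then $\fB_{aa}/(\fB_{aa}\cap\fB_{k-1})\simeq
C_0(\R^k)\rtimes\Gamma_a$. The algebra $\fK_k/\fK_{k-1}$ is Morita equivalent
to the direct sum of these algebras, with one $a$ for each face of codimension
$k$.
\end{proposition}

\begin{proof}
The quotient is spanned by $\cW^{\otimes k}$ times the permutations in
$\Gamma_a$, and the kernel of $\cW^{\otimes k}\to C_0(\R^k)$ lies in
$\fB_{k-1}$. So it is a quotient of the crossed product. The representations
$\pi_{a,\xi}$ vanish on $\fB_{k-1}$ and restrict to the regular representations
of the crossed product on $\ell^2(\Gamma_a)$. These are jointly faithful.
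Finally, $\fB_k$ is generated as an ideal by the $\fB_{aa}$ with $|a|\le k$,
and $\fB_{ab}\subset\fB_{k-1}$ if $a,b\in A_k$ lie in different orbits.
\end{proof}

Let $P$ be the primitive ideal space of $\fB_A$, and let $P_k\subset P$ be that
of $\fB_k/\fB_{k-1}$. There is a finite-to-one map from $P_k$ onto
$Z_k=(A_k\times\R^k)/\fS_k$. The representation $\pi_{a,\xi}$ is nondegenerate
on $\fB_k$, so its irreducible constituents are exactly the points above
$[a,\xi]$. For $z\in Z_j$ and $z'=[a,\xi]\in Z_k$, write $z\le z'$ if
$z=[\iota^*a,\iota^*\xi]$ for some injection $\iota$.

\begin{lemma}\label{L3}
If $z\le z'$, each point above $z'$ lies in the closure of a point above $z$.
Otherwise no point above $z'$ does.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{L2}, since the fibres are finite.
Suppose that $z=[c,\eta]\not\le z'$. Choose
$w=w_1\otimes\dots\otimes w_k\in\fB_{aa}$ with $\hat w_i(\xi_i)=1$ and with
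$\hat w_i(\eta_l)=0$ whenever $\eta_l\ne\xi_i$. Then $\pi_{c,\eta}(w)=0$, but
$w$ is nonzero in every irreducible representation above $z'$.
\end{proof}

Put $\fJ=\fK_{n-1}$. This is all of $\fK_M$ unless $M$ has vertices. For a
vector bundle $E$, given by a projection $p_E\in M_m(C^\infty(M))$, let $\fK_E$
be the Hilbert module $p_E\fK_M^m$.

\begin{lemma}\label{L4}
If $E$ has rank $r\ge1$, then
$\fK_E\simeq\bigoplus_v\fE_v^{\,r}\oplus(\ell^2\otimes\fJ)$, where $v$ runs
through one labelling of each vertex.
\end{lemma}

\begin{proof}
Choose one chart for each face, so that their images are disjoint and
trivialize $E$. In a chart of type $a$, let $p_a$ be the characteristic
function of $[0,\frac12]^k\times O'$. Here $O'$ is a relatively compact ball in
$O$, or a point if $k=n$. By Lemma~\ref{L1}(i), $p_a$ is a multiplier of
$\fK_M$. Translation in $s$ gives
$p_a\fK_E\simeq\fE_a^{\,r}\otimes L^2(O')$.

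The faces of positive dimension thus contribute the product of $\ell^2$ with a
full $\fJ$-module, which is isomorphic to $\ell^2\otimes\fJ$
\cite[Ch.~7]{La}. The function $1-\sum p_a$ vanishes near the vertices, so its
range is a $\fJ$-module by (a). This module is absorbed by $\ell^2\otimes\fJ$,
by Kasparov's stabilization theorem.
\end{proof}

We can now classify the algebras $\fK_M$.

\begin{theorem}\label{T1}
For compact connected manifolds with corners $M$ and $M'$, the following are
equivalent:

(i) $A(M)\simeq A(M')$;

(ii) $\fK_M$ and $\fK_{M'}$ are Morita equivalent;

(iii) their primitive ideal spaces are homeomorphic.

\noindent Moreover, $\fK_M\simeq\fK_{M'}$ if and only if these conditions hold
and either both manifolds have vertices or neither does.
\end{theorem}

\begin{proof}
Proposition~\ref{P2} shows that (i) implies (ii), and (ii) implies (iii).
Assume (iii). By Proposition~\ref{P3} and Lemma~\ref{L3}, $P_k$ is the largest
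open $T_1$ subset of $P\setminus(P_0\cup\dots\cup P_{k-1})$. So the
homeomorphism preserves these strata.

Since $\Gamma_a$ acts freely on a dense subset of $\R^k$, the multiplier
algebra of $C_0(\R^k)\rtimes\Gamma_a$ has centre $C_b(\R^k)^{\Gamma_a}$. By the
Dauns--Hofmann theorem, the bounded continuous functions on $P_k$ are therefore
those on $Z_k$. We obtain homeomorphisms $f_k:Z_k\to Z'_k$, and they preserve
$\le$ by Lemma~\ref{L3}.

On $Z_1=A_1\times\R$ we have $f_1(H,\xi)=(f(H),h_H(\xi))$ for certain
homeomorphisms $h_H$ of $\R$. Let $H_i\in A_1$ be the $i$th hypersurface of
$a$. The maps $[a,\xi]\mapsto[a,(h_{H_i}(\xi_i))_i]$ are homeomorphisms of the
$Z_k$ that preserve $\le$. Composing with their inverses, we may assume that
each $h_H$ is the identity.

Then $f_k$ preserves the set $\{\xi_1,\dots,\xi_k\}$, which can be read off
from the points of $Z_1$ below $[a,\xi]$. Over the chamber
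$\xi_1<\dots<\xi_k$, the space $Z_k$ is the product of $A_k$ with the chamber.
Hence there is a bijection $f:A_k\to A'_k$ with $f_k[a,\xi]=[f(a),\xi]$ on the
chamber, and by continuity on its closure.

At a generic point of the wall $\xi_i=\xi_{i+1}$ we have $[a,\xi]=[b,\xi]$
exactly when $b$ equals $a$ or $(i\ i{+}1)^*a$. So $f$ commutes with $\fS_k$.
If $\iota$ is increasing and $\xi$ is in the chamber, then $\iota^*a$ is the
only $c$ with $[c,\iota^*\xi]\le[a,\xi]$. So $f$ commutes with $\iota^*$. This
proves (i).

By Lemma~\ref{L4} and Proposition~\ref{P2}, $\fK_M$ is the algebra of compact
operators on a $\fB_A$-module that depends only on $A$ and on whether $d=n$. If
$d<n$ the algebra is stable. If $d=n$ it has characters, given by the symbol at
a vertex. This proves the last statement.
\end{proof}

\section{Computation of the $K$-groups}

Let $\Sigma_k=[0,\infty)^k$, with interior $\Sigma_k^\circ$. An injection
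$\theta$ induces $\theta_*:\Sigma_j\to\Sigma_k$, by inserting zeros. Suppose
that we are given Banach spaces $\mathsf E_a$ and isometries
$\mathsf E_\theta:\mathsf E_c\to\mathsf E_a$, for $\theta:c\to a$, compatible
with composition. Let $C(\mathsf E)$ be the space of families
$f_a\in C_0(\Sigma_{|a|},\mathsf E_a)$ such that
$$
f_a(\theta_*t)=\mathsf E_\theta f_c(t)\qquad\text{for all }\theta:c\to a.
$$
Define $C_k(\mathsf E)$ in the same way, using only $|a|\le k$. There are exact
sequences
\begin{equation}\label{skel}
0\lra\bigoplus_aC_0(\Sigma_k^\circ,\mathsf E_a)^{\Gamma_a}\lra
C_k(\mathsf E)\lra C_{k-1}(\mathsf E)\lra0,
\end{equation}
with one $a$ for each face of codimension $k$. Indeed, an element of
$C_{k-1}(\mathsf E)$ determines an equivariant function on $\partial\Sigma_k$,
which can be extended to $\Sigma_k$ and averaged over $\Gamma_a$.

Fix a finite dimensional Hilbert space $N$ and a unit vector $\nu\in N$. We
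require that $N^{\otimes|a|}$ contain the regular representation of $\Gamma_a$
for every $a$. This holds if $\dim N\ge d$. It holds for $N=\CC$ if there is no
monodromy. Let $v_\theta:N^{\otimes j}\to N^{\otimes k}$ place its argument in
the positions $\theta(i)$ and place $\nu$ in the others.

\begin{definition}
The {\em dual algebra} $\fD_M$ consists of the families
$$
f_a\in C_0\big(\Sigma_{|a|},\End N^{\otimes|a|}\big),\qquad
f_a(\theta_*t)=v_\theta f_c(t)v_\theta^*\quad\text{for }\theta:c\to a.
$$
\end{definition}

We write \eqref{skel} for this algebra as
$0\to\fD_k^\circ\to\fD_k\to\fD_{k-1}\to0$. For $N=\CC$, $\fD_M$ consists of the
functions on the cone over the dual complex.

We now construct a class in $K_0(\fK_M\otimes\fD_M)$. Let $S\in1+\cW$ be the
Wiener--Hopf isometry whose symbol $z(\xi)$ is the Cayley transform, with
$z(0)=-1$. It is a unilateral shift. Let $e$ be a unit vector spanning
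$\ker S^*$. Let $\Lambda_k$ be the exterior algebra of $\CC^k$, graded by
parity, with exterior multiplications $\varepsilon_i$ and inclusions
$\ell_\theta:\Lambda_j\to\Lambda_k$. Put
$u_\theta=\ell_\theta\otimes V_{\theta,e\otimes\dots\otimes e}$ and, for
$|a|=k$,
$$
\mathsf E_a=\Lambda_k\otimes\fE_a\otimes(N^{\otimes k})^*,\qquad
\mathsf E_\theta\zeta=u_\theta\,\zeta\,v_\theta^*.
$$
Then $\cM=C(\mathsf E)$ is a graded Hilbert $\fK_M\otimes\fD_M$-module. For
$t\in\Sigma_k$ define
$$
Y_a(t)=\sum_{i=1}^k\big(\varepsilon_i\otimes(S_i^*+t_i)
+\varepsilon_i^*\otimes(S_i+t_i)\big),
$$
where $S_i$ acts on the $i$th factor of $\cH^{\otimes k}$. Since $S^*e=0$, we
have $Y_a(\theta_*t)u_\theta=u_\theta Y_c(t)$. Fix an odd continuous function
$\psi$ equal to $1$ on $[\frac12,\infty)$. Then $F=\psi(Y)$ is an odd
self-adjoint operator on $\cM$.

\begin{lemma}\label{L5}
The operator $1-F^2$ is compact on $\cM$.
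\end{lemma}

\begin{proof}
We have $Y_a(t)^2=\sum_iq(t_i)$, where the summands act in separate variables
and
$$
q(t)=(S+t)(S^*+t)\oplus(S^*+t)(S+t)\in(1+t)^2+M_2(\cW).
$$
Let $g\in C_c([0,1))$ equal $1$ on $[0,\frac14]$. Then $g(q(t))\in M_2(\cW)$,
and it vanishes for $t\ge2$. Since $1-F^2=(1-F^2)\prod_ig(q(t_i))$, the
function $1-F_a^2$ has compact support and takes values in
$\End\Lambda_k\otimes\cW^{\otimes k}$. Also, $1-q(0)$ is the projection onto
$1\otimes e$. Therefore
$(1-F_a^2)(\theta_*t)=u_\theta(1-F_c^2)(t)u_\theta^*$, and $1-F^2$ belongs to
the algebra $\mathcal R=C(\End\Lambda_k\otimes\fB_{aa})$.

The closed span of $\cM\cM^*$ is an ideal in $\mathcal R$, and we claim that it
is all of $\mathcal R$. By \eqref{skel} it suffices to check this over each
$\Sigma_k^\circ$. There $\mathcal R$ is spanned by the averages
$\sum_{\gamma\in\Gamma_a}(\gamma\xi)(\gamma\eta)^*$, with
$\xi,\eta\in C_0(\Sigma_k^\circ,\Lambda_k\otimes\fE_a)$. Choose
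$\omega\in(N^{\otimes k})^*$ with orthonormal translates. The average equals
$\zeta\zeta'^*$ for the invariant sections
$\zeta=\sum\gamma\xi\otimes\gamma\omega$ and
$\zeta'=\sum\gamma\eta\otimes\gamma\omega$.
\end{proof}

Let $\Delta_M\in K_0(\fK_M\otimes\fD_M)$ be the class of $(\cM,F)$. For
$x\in K_*(A\otimes D)$ and $y\in KK_*(D,B)$, we write
$x/y\in K_*(A\otimes B)$ for the Kasparov product over $D$.

\begin{lemma}\label{L6}
Let $0\to I\to A\to A''\to0$ and $0\to D'\to D\to D''\to0$ be extensions of
separable nuclear algebras. Classes $x'\in K_*(I\otimes D'')$ and
$x''\in K_*(A''\otimes D')$ come from a class
$x\in K_*(I\otimes D+A\otimes D')$ if and only if their boundaries in
$K_{*+1}(I\otimes D')$ have sum zero. In that case, if the maps $x'/\cdot$ and
$x''/\cdot$ are isomorphisms for $B$, so is
$x/\cdot:KK_*(D,B)\to K_*(A\otimes B)$.
\end{lemma}

\begin{proof}
The quotient of $I\otimes D+A\otimes D'$ by $I\otimes D'$ is
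$(I\otimes D'')\oplus(A''\otimes D')$, which gives the first statement. The
three products map the exact sequence of $KK_*(\cdot,B)$ for the second
extension to that of $K_*(\cdot\otimes B)$ for the first. Two of the squares
commute, because $x$ and $x'$ have the same image in $K_*(A\otimes D'')$, while
$x$ and $x''$ have the same image in $K_*(A''\otimes D)$. The third commutes up
to sign, by the relation between the boundaries. Now apply the five lemma.
\end{proof}

\begin{theorem}\label{T2}
For every $M$ and every separable $C^*$-algebra $B$, the product with
$\Delta_M$ is an isomorphism
$$
KK_*(\fD_M,B)\overset{\sim}{\lra}K_*(\fK_M\otimes B).
$$
The same holds for each pair $\fD_k$, $\fK_k$.
\end{theorem}

\begin{proof}
The module $C_k(\mathsf E)$ has inner products in
$\fK_{k-1}\otimes\fD_k+\fK_k\otimes\fD_k^\circ$. So it defines a class
$\Delta_k$ in the $K$-theory of this algebra. By Lemma~\ref{L6} and induction,
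it suffices to treat the image of $\Delta_k$ in
$K_0((\fK_k/\fK_{k-1})\otimes\fD_k^\circ)$. This is a sum over the faces of
codimension $k$. Fix one of them, $a$, and write $\Gamma=\Gamma_a$ and
$D=C_0(\Sigma_k^\circ,\End N^{\otimes k})^\Gamma$.

By Proposition~\ref{P3}, $\fE_a/\fE_a\fK_{k-1}$ is a Morita equivalence between
$C_0(\R^k)\rtimes\Gamma$ and the corresponding summand of $\fK_k/\fK_{k-1}$.
Similarly, $X=C_0(\Sigma_k^\circ,(N^{\otimes k})^*)$ is a Morita equivalence
between $C_0(\Sigma_k^\circ)\rtimes\Gamma$ and $D$. After the first
equivalence, our class is given by the module
$$
\big(\Lambda_k\otimes(C_0(\R^k)\rtimes\Gamma)\otimes X\big)^\Gamma,
$$
with $Y$ acting as Clifford multiplication by the vector
$(\overline{z(\xi_i)}+t_i)_i\in\CC^k$. This vector defines a class
$\mathbf b\in K^0_\Gamma(\R^k\times\Sigma_k^\circ)$. The module above is the
Green--Julg image of $\mathbf b\otimes_{C_0(\Sigma_k^\circ)}X$. Hence the map
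in question is the composite
$$
KK_*(D,B)\simeq KK^\Gamma_*(C_0(\Sigma_k^\circ),B)
\overset{\mathbf b/\cdot}{\lra}K_*^\Gamma(C_0(\R^k)\otimes B)
\simeq K_*\big((C_0(\R^k)\rtimes\Gamma)\otimes B\big).
$$

The function $\overline{z(\xi)}+t$ on $\R\times(0,\infty)$ has a single zero,
at $(0,1)$, and this zero is nondegenerate. So $\mathbf b$ is the Bott class of
the permutation representation $\CC^k$. By equivariant Bott periodicity
\cite{Bl}, $\mathbf b$ is invertible, and tensoring with $C_0(\R^k)$ is an
autoequivalence of $KK^\Gamma$. The middle arrow is therefore an isomorphism.
\end{proof}

Up to torsion the answer can be made combinatorial. Let $\mathcal C_m$ be the
complex vector space generated by the symbols $[a,g;\gamma_1,\dots,\gamma_m]$.
Here $a\in A$, $g\in\Gamma_a$, and $\gamma_1,\dots,\gamma_m$ is an ordering of
the cycles of $g$, including those of length one. The symbols are required to
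be invariant under renumbering of $[|a|]$ and antisymmetric in the ordering. To
{\em delete} a cycle, choose an injection $\theta$ onto its complement and
replace $(a,g)$ by $(\theta^*a,\theta^{-1}g\theta)$. The alternating sum of the
deletions is a differential $\mathcal C_m\to\mathcal C_{m-1}$. Without
monodromy, $\mathcal C_*$ is the incidence complex of \cite{MN,CL}.

\begin{theorem}\label{T3}
For every $M$, the groups $K_i(\fK_M)$ are finitely generated, and
$$
K_i(\fK_M)\otimes\CC\simeq\bigoplus_{m\equiv i\ (2)}H_m(\mathcal C_*).
$$
\end{theorem}

\begin{proof}
By \eqref{skel}, $\fD_M$ is of type I and has finitely generated $K$-groups. By
Theorem~\ref{T2} and the universal coefficient theorem, it suffices to show
that $K_i(\fD_M)\otimes\CC$ is dual to the right-hand side.

For a pair $(a,g)$, let $\Sigma^g\subset\Sigma_{|a|}$ be the fixed cone of $g$.
It has one coordinate for each cycle. Glue these cones along the maps
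$\theta_*$, for $\theta:c\to a$ with $g\theta=\theta g'$, to form a space $X$.
Its cells are the quotients of the open cones $\Sigma^{g\circ}$ by the
centralizers $Z(g)\subset\Gamma_a$. The filtration by the dimension of the
cells shows that $H_c^m(X;\CC)$ is dual to $H_m(\mathcal C_*)$.

To remove the isotropy, let $\mathrm{St}_k$ be the manifold of orthonormal
$k$-frames in $\R^{2d+3}$. Form $X'$ from the spaces
$\Sigma^g\times\mathrm{St}_{|a|}$ by identifying $(\theta_*t,\mathbf f)$ with
$(t,\mathbf f\circ\theta)$. Filter $X$ and $X'$ by $|a|$. The strata of $X'$
are the free quotients $(\Sigma^{g\circ}\times\mathrm{St}_{|a|})/Z(g)$, and
$\mathrm{St}_{|a|}$ is $(d+2)$-connected. Hence the proper map $X'\to X$
induces isomorphisms on $H_c^q(\cdot;\CC)$ for $q\le d+1$, on every stratum and
every skeleton. These groups vanish for $q=d+1$. So discarding all degrees
above $d$ is compatible with the long exact sequences of the filtration.

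The families of functions $\Sigma^g\times\mathrm{St}_{|a|}\to N^{\otimes|a|}$
that vanish at infinity and are compatible under the $v_\theta$ form a Hilbert
$C_0(X')$-module. The algebra $\fD_M$ acts on it by compact operators. The
permutations $g$ define a unitary of finite order that commutes with this
action. Its eigenspaces, weighted by their eigenvalues, give an element of
$KK(\fD_M,C_0(X'))\otimes\CC$. Composing with the Chern character and
discarding the degrees above $d$, we obtain a map
$$
K_*(\fD_M)\otimes\CC\lra H_c^*(X;\CC)
$$
that is compatible with the filtrations. On the stratum of a face $a$ it is the
map
$$
K^*_{\Gamma_a}(\Sigma_k^\circ)\otimes\CC\lra
\bigoplus_{(g)}H_c^*(\Sigma^{g\circ};\CC)^{Z(g)},\qquad
E\longmapsto\Big(\sum_\omega\omega\operatorname{ch}E_{g,\omega}\Big)_{(g)},
$$
where $(g)$ runs through the conjugacy classes and $E_{g,\omega}$ is the
$\omega$-eigenbundle of $g$. This is an isomorphism by a theorem of Atiyah and
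Segal \cite{AS}. The five lemma completes the proof.
\end{proof}

\section{An index theorem}

The mapping cone of $C(M)\to C(\bS^*M)$ is $C_0(\bT^*M)$. If $\mathfrak C$ is
the mapping cone of $C(M)\to\fA_M$, then \eqref{symb} gives an extension
\begin{equation}\label{cone}
0\lra C_0(\R)\otimes\fK_M\lra\mathfrak C\lra C_0(\bT^*M)\lra0.
\end{equation}
Its class is the analytic index $\ind\in KK(C_0(\bT^*M),\fK_M)$. For an
elliptic operator $P$ we write $\Ind(P)=\ind[\sigma(P)]\in K_0(\fK_M)$. The
operator also defines a class $[P]\in KK(C_0(M^\circ),\CC)$ on the interior
$M^\circ$.

The faces admit compatible tubular neighborhoods \cite[\S1.1]{NSS1}. We can
therefore choose a metric on $M$ that is a product $\sum dx_i^2+g_F$ near each
face, and rescale it so that the product regions have width $3$. For
$y\in M^\circ$, let $J_y$ be the set of local hypersurfaces with $x_i(y)<1$. A
numbering of $J_y$ determines a labelled face $a_y$, and we put
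$t_i(y)=-\log x_i(y)$.

The spaces $N^{\otimes J_y}$ form a full Hilbert $C_0(M^\circ)$-module $\cN$.
Continuity of sections is defined by inserting $\nu$ at the indices with
$x_i\ge1$. The formula $\mu(f)(y)=f_{a_y}(t(y))$ defines a homomorphism
$\mu:\fD_M\to\cK(\cN)$, and hence a class $\mu\in KK(\fD_M,C_0(M^\circ))$. For
$N=\CC$ it is induced by the proper map $y\mapsto t(y)$.

We also recall Poincar\'e duality. Let $\Phi:M\to M^\circ$ apply to each $x_i$
a fixed diffeomorphism $[0,3)\to[\frac12,3)$ that is the identity on
$[\frac34,3)$. Identify $\bT^*M$ with $T^*M$ by rescaling the normal
components. The submanifold $\{(q,0,\Phi(q))\}$ of $\bT^*M\times M^\circ$ then
has normal bundle $TM\otimes\CC$. Let $\beta\in K^0(\bT^*M\times M^\circ)$ be
its Thom class, normalized so that the Bott symbol has index $1$. The map
$$
\beta/\cdot:KK_*(C_0(M^\circ),\CC)\lra K^*(\bT^*M)
$$
is an isomorphism, and $\beta/[P]=[\sigma(P)]$; see \cite[\S4]{Ka1} and
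\cite{Ka2}.

\begin{theorem}\label{T4}
In $K_0(\fK_M\otimes C_0(M^\circ))$ we have
$(\ind\otimes1)\beta=\Delta_M/\mu$. Consequently, the isomorphism of
Theorem~\ref{T2} carries $\mu^*[P]\in KK(\fD_M,\CC)$ to $\Ind(P)$ for every
elliptic operator $P$.
\end{theorem}

\begin{proof}
We lift both classes to a smaller algebra, in which a class is determined by
its restriction to the compact set $M_0=\{y:J_y=\emptyset\}$.

Write $y=(x,z)$ in the product neighborhood of the face $a_y$. For a fixed
small $\rho<\frac14$, the set $U_y=[0,1+\rho)^{J_y}\times B_\rho(z)$ is a chart
of type $a_y$, after rescaling $x$. Here $B_\rho(z)$ is a ball in the face. The
set $\Omega=\{(q,y):q\in U_y\}$ is open. Let $\cO\subset C_0(M^\circ,\fK_M)$
consist of the functions whose value at $y$ lies in
$V_{U_y}(\cW^{\otimes J_y}\otimes\cK)V_{U_y}^*$. An operator that is compactly
supported in $U_y$ is also one in $U_{y'}$ for $y'$ near $y$. So these algebras
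are exactly the fibres of $\cO$.

Over the set $\{|J_y|=k\}$, the algebra $\cO$ is locally a tensor product with
$\cW^{\otimes k}$. For $k\ge1$ its $K$-theory therefore vanishes, by the
Mayer--Vietoris sequence. Over $M_0$ it consists of the compact operators on
the Hilbert bundle $L^2(B_\rho(y))$. Thus restriction is an isomorphism
\begin{equation}\label{core}
K_0(\cO)\overset{\sim}{\lra}K^0(M_0).
\end{equation}

Since $q\in U_{\Phi(q)}$, the class $\beta$ can be supported in the part of
$\bT^*M\times M^\circ$ above $\Omega$. The construction \eqref{cone}, applied
to the family of charts $U_y$, then lifts $(\ind\otimes1)\beta$ to $K_0(\cO)$.
The restriction of this lift to $M_0$ is the index of the family of Bott
symbols on the balls $B_\rho(y)$. This is the trivial line bundle \cite{AS4}.

On the other hand, $\Delta_M/\mu$ is represented by the module
$\cM'=\cM\otimes_{\fD_M}\cN$. Since $N^{\otimes k}$ contains the regular
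representation, the map $\zeta\otimes h\mapsto\zeta(t(y))h(y)$ identifies its
fibre at $y$ with $\Lambda_k\otimes\fE_{a_y}$, where $k=|J_y|$. The operator on
this fibre is $F(t(y))$. Let $\cM''\subset\cM'$ consist of the sections with
values in
$$
\Lambda_k\otimes\big(\cW^{\otimes k}\otimes L^2(B_\rho(z))^*\big)V_{U_y}^*.
$$
These subspaces are lower semicontinuous in $y$. Indeed, when a new index
enters $J_y$, the inserted vector $e$ and a covector in that variable form a
compact operator, which lies in $\cW$.

So $\cM''$ is a Hilbert $\cO$-module preserved by $F$. The compact operators on
its fibre form $\End\Lambda_k\otimes\cW^{\otimes k}$. The proof of
Lemma~\ref{L5} thus shows that $1-F^2$ is compact on $\cM''$. Since
$\cW^{\otimes k}$ acts nondegenerately on $\fE_{a_y}$, the module $\cM''$
generates $\cM'$. Hence $(\cM'',F)$ lifts $\Delta_M/\mu$ to $K_0(\cO)$. Over
$M_0$ this module is $L^2(B_\rho(y))^*$, in even degree, which again represents
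the trivial line bundle.

By \eqref{core} the two lifts coincide. Taking the product with $[P]$ gives the
last statement.
\end{proof}

Let $\fD_M^\#$ be the mapping cone of $\mu:\fD_M\to\cK(\cN)$.

\begin{corollary}
If $\partial M\ne\emptyset$, then
$$
K_i(\fA_M)\simeq K^i(M)\oplus KK_i(\fD_M^\#,\CC).
$$
Moreover, $K_0(Q_M)\simeq K_0(\fA_M)$ and $K_1(Q_M)\simeq K_1(\fA_M)\oplus\ZZ$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L6} to \eqref{cone} and to the extension
$$
0\lra C_0(\R)\otimes\cK(\cN)\lra\fD_M^\#\lra\fD_M\lra0,
$$
with the suspensions of $\Delta_M$ and $\pm\beta$. By Theorem~\ref{T4}, the
boundaries cancel for one choice of sign. This gives
$KK_i(\fD_M^\#,\CC)\simeq K_{i+1}(\mathfrak C)$.

The manifold $M$ has the homotopy type of a complex of dimension less than $n$,
so $\bS^*M$ has a section. This makes $C(M)$ a retract of $\fA_M$, whence
$K_i(\fA_M)\simeq K^i(M)\oplus K_{i+1}(\mathfrak C)$. Finally, the map
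$K_0(\cK)\to K_0(\fK_M)$ is zero, because it factors through
$K_0(\cW\otimes\cK)=0$ in a chart at a hypersurface. The six-term exact
sequence gives the rest.
\end{proof}

\section{Fredholm perturbations}

Let $P$ be an elliptic operator of order zero between bundles $E$ and $E'$ of
rank $r$. A {\em perturbation} of $P$ is an operator $P+R$ with $R$ of order
$-\infty$. Invertibility and the Fredholm property are open conditions, so we
may allow $R$ in the norm closure. The link between the index and invertible
perturbations is due to Monthubert and Nistor \cite{MoN}, for embedded
hypersurfaces. Their result underlies part (i) of the theorem below. The
additional point is the role of the vertices.

The algebra $\fK_M/\fJ$ is a sum of copies of $C_0(\R^n)$, one for each vertex.
At a vertex $v$, the operator $P$ acts as a matrix function on the radial
compactification of $\R^n$, with boundary value $\sigma_v:S^{n-1}\to GL_r(\CC)$.
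Thus $P$ has a perturbation that is invertible modulo $\fJ$ if and only if
every $\sigma_v$ is null-homotopic.

Such a perturbation has an index in $K_0(\fJ)$, which maps to $\Ind(P)$. The
possible changes of perturbation alter this index exactly by the image of
\begin{equation}\label{amb}
\bigoplus_v\pi_n(GL_r)\lra\bigoplus_v\pi_n(GL_\infty)=K_1(\fK_M/\fJ)
\overset{\partial}{\lra}K_0(\fJ).
\end{equation}
If $2r<n$, the first map is zero, since $\pi_n(GL_r)$ is finite. In that case
we obtain a well defined {\em refined index} in $K_0(\fJ)$.

\begin{theorem}\label{T5}
Suppose that $\partial M\ne\emptyset$. Then $P$ has a Fredholm perturbation if
and only if it has an invertible one.

(i) If $M$ has no vertices, or if $2r\ge n$, this happens if and only if
$\mu^*[P]=0$.

(ii) If $2r<n$, it happens if and only if every $\sigma_v$ is null-homotopic
and the refined index vanishes. For even $n$, the last condition may be
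replaced by $\mu^*[P]=0$.

(iii) For every $r\ge2$ there is an elliptic operator of rank $r$ on
$[0,1]^{2r+1}$ with $\mu^*[P]=0$ and with no Fredholm perturbation.
\end{theorem}

\begin{proof}
We first show that an operator $T$ that is invertible modulo $\fJ$, with index
zero in $K_0(\fJ)$, has an invertible perturbation. By Lemma~\ref{L4} and
stabilization, $\fK_E\fJ$ and $\fK_{E'}\fJ$ are both isomorphic to
$\mathcal L=\ell^2\otimes\fJ$. So $T$ is a Fredholm operator on $\mathcal L$,
and we may assume that it is unitary modulo compact operators.

Choose a projection $p$ onto a tail of $\ell^2$ with $\|(T^*T-1)p\|<1$. Then
$Tp$ has complemented range. Modulo compact operators, $T$ is therefore a
direct sum in which one summand is an isomorphism defined on
$p\mathcal L\simeq\mathcal L$. Since $\mathcal L\simeq\mathcal L^{m+1}$, we may
replace $T$ by $T\oplus1_{\mathcal L^m}$. For large $m$, the image of this
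operator in the corona algebra is connected to the identity, because the index
is zero. Hence it lifts to an invertible operator. This proves the claim.

If $P$ has a Fredholm perturbation, then $\Ind(P)$ comes from $K_0(\cK)$ and so
is zero. In case (ii) the same argument applies to the refined index, since a
chart at a hypersurface gives a subalgebra of $\fJ$. With Theorem~\ref{T4} and
the claim, this proves (i) in the absence of vertices, and also (ii). For even
$n$ we use that $K_1(\fK_M/\fJ)=0$, so that $K_0(\fJ)\to K_0(\fK_M)$ is
injective.

Now let $2r\ge n$ and $\Ind(P)=0$. The image of $\Ind(P)$ in
$K_0(\fK_M/\fJ)$ is given by the classes of the $\sigma_v$ in
$\pi_{n-1}(GL_\infty)$. In this range $\pi_{n-1}(GL_r)\simeq
\pi_{n-1}(GL_\infty)$, so the $\sigma_v$ are null-homotopic. The resulting
index in $K_0(\fJ)$ lies in the image of $\partial$. The first map in
\eqref{amb} is onto, so this index can be made zero. The claim now proves (i).

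For (iii), take a symbol that is independent of the base point and generates
$\pi_{2r}(GL_r)\simeq\ZZ/r!$ \cite{Bo}. Its class in $K$-theory is zero, since
$\pi_{2r}(GL_\infty)=0$. But it is not null-homotopic at any vertex.
\end{proof}

\section{Final comments}

Monodromy can change the $K$-groups drastically. By Proposition~\ref{P1}, for
each $d\ge1$ there is a manifold for which $A_0,\dots,A_d$ are points. Its
cones glue to the space $\Sigma_d/\fS_d\simeq[0,\infty)^d$, which has no
$K$-homology. However, $\mathcal C_*$ has a basis indexed by the sets of
positive integers with sum at most $d$, since a symbol with two cycles of equal
length is zero. The sets that contain $1$, or to which $1$ can be adjoined,
span an acyclic subcomplex, and the quotient has zero differential. By
Theorem~\ref{T3}, the rank of $K_i(\fK_M)$ is the number of partitions of $d$
into distinct parts greater than $1$, with the number of parts congruent to $i$
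modulo $2$.

The construction of $\Delta_M$ is invariant under diffeomorphisms, so it
applies to families. Let $Z\to X$ be a bundle with fibre $M$ and structure
group $\operatorname{Diff}(M)$, over a compact metrizable space. This group
acts on $\fK_M$, $\fD_M$ and $\cM$, and commutes with $F$. The actions are
continuous, as one sees on the kernels in (b). We obtain bundles of algebras
$\fK_Z$ and $\fD_Z$, and a class in $K_0(\fK_Z\otimes_{C(X)}\fD_Z)$.

\begin{corollary}
This class induces an isomorphism
$\mathcal RKK_*(X;\fD_Z,C(X))\simeq K_*(\fK_Z)$.
\end{corollary}

\begin{proof}
It defines a natural map
$\mathcal RKK_*(X;\fD_Z,B)\to K_*(\fK_Z\otimes_{C(X)}B)$ for separable
$C(X)$-algebras $B$. Both sides are homotopy invariant and half exact in $B$.
For the left side this holds because $\fD_Z$ is a continuous field of nuclear
algebras \cite{Ba}. If $B$ is supported in a closed set over which $Z$ is
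trivial, the map is that of Theorem~\ref{T2}. The algebra $C(X)$ has a finite
composition series with subquotients of this kind.
\end{proof}

Two questions are not settled here. We have not proved the version of
Theorem~\ref{T4} for families. Also, for $\fA_M$ and $Q_M$ we have computed the
$K$-groups, but not the isomorphism type.

\end{document}
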